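\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\kk}{\Bbbk}
\newcommand{\cm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}

\title[Gaps of orbits in filtered modules]{Gaps of orbits in filtered modules.\\
(A short proof of the Boix--Greuel--Kerner determinacy criteria.)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boix, Greuel and Kerner reduced finite determinacy to infinitesimal determinacy, and conversely, for pairs of pointwise (weak) Lie type acting on a filtered module over any ring. Their proof consists of four constructions by successive approximation. We deduce all four implications, with the same hypotheses and bounds, from one observation: the order of determinacy is the largest degree in which the orbit misses an initial form. This applies equally to the tangent space, which is an orbit of translations. No approximating sequence is constructed. The argument also gives a stronger criterion in the weak case, and an example over $\mathbb F_2$ shows that its bound is exact.
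\end{abstract}

\maketitle

\noindent{\bf Key words:} finite determinacy, filtered modules, pairs of Lie type, initial forms.

\noindent{\bf 2020 Mathematics Subject Classification:} 58K40, 14B05, 16W70.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Prologue}
Take a complex-analytic function germ $f$ with $\cm^{N+1}\subseteq\cm^2\Jac(f)$, where $\cm$ is the maximal ideal. By the classical theory \cite{Mather,Tougeron}, any perturbation of $f$ of order greater than $N$ can be removed by a change of coordinates. For formal series in positive characteristic the same holds with $2N-\ord(f)$ in place of $N$; see \cite{BGM}, and \cite{GP} for matrices.

Boix, Greuel and Kerner \cite{BGK} found a common setting for these results. It consists of a filtered module $M$, a topologically unipotent group $G$ acting on it, and a module $T$ of operators that serves as the tangent space of $G$. Their main results, \cite[Theorems 4.1 and 4.3]{BGK}, compare the closures $\ol{Gz}$ and $\ol{Tz}$ for $z\in M$.

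\subsection{Goals and methods}
Our goal is a simpler proof of these two theorems. The proof in \cite{BGK} is elementary, but it treats two directions for each of two kinds of pairs. Each of the four cases has its own recursion, which builds products of group elements or sums of tangent vectors and keeps track of the error. In the weak case the recursion also has to descend the filtrations of $G$ and $T$.

We compare two sets of integers instead. The whole proof is Lemma \ref{gaplemma} together with the two short arguments in sections \ref{sec.Lie} and \ref{sec.weak}. It uses no outside result.

\subsection{Main construction}
Call a degree $j$ a \emph{gap} of a set $X\ni z$ if
\[
z+M_j\not\subseteq X+M_{j+1}.
\]
This means that some element of $M_j/M_{j+1}$ is not represented by a difference $x-z$ with $x\in X$. If $X$ is an orbit of isometries, then its largest gap is its order-by-order determinacy bound. Both $Gz$ and $z+Tz$ are such orbits, and the Lie type conditions compare their gaps directly.

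\subsection{Main results}\label{sec.main}
The notation and the definitions are recalled in sections \ref{sec.prep} and \ref{sec.pairs}. Fix $z\in M$ and $N\ge0$. The two theorems of \cite{BGK} are the following.

\begin{enumerate}[\bf (A)]
\item \emph{If $(T^{(k)},G^{(k)})$ is pointwise of Lie type for some $k\ge1$, then}
\[
M_{N+1}\subseteq\ol{T^{(k)}z}\quad\Longleftrightarrow\quad z+M_{N+1}\subseteq\ol{G^{(k)}z}.
\]
\item \emph{Let $(T,G)$ be pointwise of weak Lie type. If one of the inclusions}
\[
M_{N+k+\ord(z)}\subseteq\ol{T^{(k)}z},\qquad\qquad z+M_{N+k+\ord(z)}\subseteq\ol{G^{(k)}z}
\]
\emph{holds for all $k\ge1$, then the other holds for all $k>N$.}
\end{enumerate}

We prove them as Theorems \ref{thmA} and \ref{thmB}. Proposition \ref{strong} goes further. It shows that under the hypothesis of (B), or a weaker one, the loss-free equivalence (A) holds at every level $k>N$ and in every degree.

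\subsection{Remarks}

\subsubsection{}
The closest earlier work is \cite{BGK}, to which the definitions and the statements (A) and (B) belong. The step of moving a point back towards $z$ by an inverse group element also occurs there. The role of unipotency was recognized in \cite{BdPW}, and the criterion for filtered modules in characteristic zero is due to Belitskii and Kerner \cite{BK}.

\subsubsection{}
Studying an orbit one graded piece at a time is an old idea. It underlies Belitskii's normal forms \cite{Bel}, complete transversals \cite{BKdP} and the jet-by-jet linearization of \cite{BK}. For translations, Lemma \ref{gaplemma} is the usual graded test for density, cf.\ \cite[Ch.~III, \S2]{Bou}. Nearest points are a standard tool in ultrametric spaces; see \cite{Kuh} for much more general surjectivity theorems. We claim no novelty for these principles. The simplification comes from treating the tangent space as a second orbit, and from passing to gaps before any Lie type condition is used.

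\subsubsection{}
Later papers obtain finer results for particular groups by heavier methods. Kerner \cite{Ker} treats right, contact and left-right equivalence, using truncated exponentials and the Baker--Campbell--Hausdorff formula. Svoray \cite{Svo} deduces finite codimension of the tangent image from finite determinacy of a matrix, using transversality.

\subsubsection{}
In (A) and (B) the Lie type condition is a hypothesis, and the conclusion concerns closures. In \cite{BGK} this hypothesis is also checked for many groups, and approximation theorems are used to remove the closures. Those are separate results, and we do not reprove them.

\subsection{Contents of the paper}
Section \ref{sec.prep} contains the notation and the lemma on gaps. Section \ref{sec.pairs} recalls the pairs of Lie type. The criteria are proved in section \ref{sec.criteria}. Section \ref{sec.ex} gives three examples, which the proofs do not need.

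\section{Preparations}\label{sec.prep}

\subsection{Notations and assumptions}
Let $\kk$ be a commutative ring and let $M=M_0\supseteq M_1\supseteq\cdots$ be a filtered $\kk$-module. It need not be separated, complete or finitely generated. For $w\in M$ and $X\subseteq M$ put
\[
\ord(w)=\sup\{j\mid w\in M_j\},\qquad\qquad \ol X=\bigcap_{j\ge0}(X+M_j).
\]
Write $\End^{(k)}$ for the module of $\kk$-linear maps $\phi:M\to M$ with $\phi(M_j)\subseteq M_{j+k}$ for all $j$, and put $\ord(\phi)=\sup\{k\mid\phi\in\End^{(k)}\}$.

An \emph{isometry} is a bijection $h:M\to M$, not necessarily linear, such that $\ord(hx-hy)=\ord(x-y)$ for all $x,y\in M$.

\subsection{The gaps of an orbit}
Fix $z\in M$.

\begin{Definition}
An integer $j\ge0$ is a \emph{gap} of a subset $X\subseteq M$ if $z+M_j\not\subseteq X+M_{j+1}$.
\end{Definition}

Enlarging $X$ creates no new gaps.

\begin{Lemma}\label{gaplemma}
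Let $X=Hz$, where $H$ is a group of isometries, and let $n\ge0$. Then $z+M_n\subseteq\ol X$ if and only if $X$ has no gap $j\ge n$.
\end{Lemma}

\begin{proof}
If $z+M_n\subseteq\ol X$, then $z+M_j\subseteq\ol X\subseteq X+M_{j+1}$ for all $j\ge n$.

Suppose instead that some $y\in z+M_n$ lies outside $\ol X$. Then there is a largest $j$ with $y\in X+M_j$, and $j\ge n$. Choose $h\in H$ with $y\in hz+M_j$. The point $h^{-1}y$ lies in $z+M_j$. Like $y$, it lies outside the $H$-invariant set $X+M_{j+1}$. Hence $j$ is a gap.
\end{proof}

\section{Pairs of Lie type}\label{sec.pairs}

A \emph{pair} $(T,G)$ consists of a submodule $T\subseteq\End^{(1)}$ and a group $G\subseteq\one+\End^{(1)}$ of automorphisms of $M$. For $k\ge1$ put
\[
T^{(k)}=T\cap\End^{(k)},\qquad\qquad G^{(k)}=G\cap(\one+\End^{(k)}).
\]
Here $G^{(k)}$ is the subgroup acting trivially on all the quotients $M_j/M_{j+k}$, so $(T^{(k)},G^{(k)})$ is again a pair. In \cite{BGK} our $G$ is written $G^{(1)}$, and our $T^{(k)}$ is written $T_{(G^{(k)},M)}$.

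\begin{Definition}[{\cite[Definition 3.1, parts 3 and 4]{BGK}}]\label{def}
The pair $(T,G)$ is \emph{pointwise of Lie type} if every $z\in M$ satisfies:
\begin{enumerate}
\item[(L1)] given $\xi\in T$ with $\ord(\xi z)<\infty$, some $g\in G$ has
\[\ord(gz-z-\xi z)>\ord(\xi z);\]
\item[(L2)] given $g\in G$ with $\ord(gz-z)<\infty$, some $\xi\in T$ has
\[\ord(gz-z-\xi z)>\ord(gz-z).\]
\end{enumerate}
It is \emph{pointwise of weak Lie type} if every $z\in M$ and every $l\ge1$ satisfy:
\begin{enumerate}
\item[(W1)] given $\xi\in T^{(l)}$ with $\ord(\xi z)<\infty$, some $g\in G^{(l)}$ has
\[\ord(gz-z-\xi z)\ge2\ord(\xi)+\ord(z);\]
\item[(W2)] given $g\in G^{(l)}$ with $\ord(gz-z)<\infty$, some $\xi\in T^{(l)}$ has
\[\ord(gz-z-\xi z)\ge2\ord(g-\one)+\ord(z).\]
\end{enumerate}
\end{Definition}

\begin{Remark}\label{uniform}
There are two uniform variants in \cite{BGK}. A pair is \emph{of Lie type} if the choices in (L1) and (L2) can be made independently of $z$. It is \emph{of weak Lie type} if each $\xi\in T$ admits $g\in G$ with $\ord(g-\one-\xi)\ge2\ord(\xi)$, and each $g\in G$ admits $\xi\in T$ with $\ord(g-\one-\xi)\ge2\ord(g-\one)$. Each variant implies its pointwise version. In the weak case, note that the inequalities force the chosen element to lie in level $l$ whenever the given one does.
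\end{Remark}

\section{The criteria of determinacy}\label{sec.criteria}

Fix a pair $(T,G)$ and an element $z\in M$, and put
\[
X_k=G^{(k)}z,\qquad\qquad Y_k=z+T^{(k)}z.
\]
Both sets contain $z$ and decrease as $k$ grows. Lemma \ref{gaplemma} applies to both. Indeed, the elements of $G$ are isometries, because they and their inverses are linear and preserve the filtration. The set $Y_k$ is the orbit of $z$ under translations by the additive group $T^{(k)}z$. Note also that $\ol{Y_k}=z+\ol{T^{(k)}z}$.

\subsection{Pairs of pointwise Lie type}\label{sec.Lie}

\begin{Theorem}\label{thmA}
If $(T^{(k)},G^{(k)})$ is pointwise of Lie type, then $X_k$ and $Y_k$ have the same gaps. Hence, for every $n\ge0$,
\begin{equation}\label{iff}
M_n\subseteq\ol{T^{(k)}z}\quad\Longleftrightarrow\quad z+M_n\subseteq\ol{G^{(k)}z}.
\end{equation}
\end{Theorem}

\begin{proof}
Let $g$ range over $G^{(k)}$ and $\xi$ over $T^{(k)}$. By (L1) and (L2), the elements $gz-z$ of order $j$ and the elements $\xi z$ of order $j$ represent the same classes in $M_j/M_{j+1}$. For both $X_k$ and $Y_k$, the degree $j$ is a gap exactly when some nonzero class is not among these. Now apply Lemma \ref{gaplemma}.
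\end{proof}

Statement (A) is the case $n=N+1$.

\subsection{Pairs of pointwise weak Lie type}\label{sec.weak}

\begin{Theorem}\label{thmB}
Let $(T,G)$ be pointwise of weak Lie type, let $k\ge1$, and let $0\le n<2k+\ord(z)$. Suppose that for each $s\ge0$ at least one of the inclusions
\[
M_{n+s}\subseteq\ol{T^{(k+s)}z},\qquad\qquad z+M_{n+s}\subseteq\ol{G^{(k+s)}z}
\]
holds. Then both hold for $s=0$.
\end{Theorem}

\begin{proof}
By (W1) and (W2), every point of either of the sets $X_l,Y_l$ differs from a point of the other by an element of order at least $2l+\ord(z)$. (For a point $y$ with $\ord(y-z)=\infty$, use $z$ itself.) Thus
\begin{equation}\label{window}
X_l+M_{j+1}=Y_l+M_{j+1}\qquad\text{whenever }\ j<2l+\ord(z).
\end{equation}
This applies to $j=n+s$ and $l=k+s$, and by hypothesis the set \eqref{window} then contains $z+M_j$. So no $j\ge n$ is a gap of $X_k\supseteq X_l$ or of $Y_k\supseteq Y_l$. Now apply Lemma \ref{gaplemma}.
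\end{proof}

Both directions of (B) are the case $n=N+k+\ord(z)$, where the inequality $n<2k+\ord(z)$ reads $k>N$. If $\ord(z)=\infty$, then (B) concerns $M_\infty=\bigcap_jM_j$ and is trivial, since $\ol{\{z\}}=z+M_\infty$. This completes the proof of (A) and (B).

\begin{Remark}\label{introversions}
The introduction of \cite{BGK} restates the criteria for the uniform variants, as formulas (4) and (5). Formulas (4.ii) and (5.ii) follow from Theorem \ref{thmB} at level $i+k$ with $n=N+k$ (and $i=0$ for the latter). Our inequality then reads $k>N-2i-\ord(z)$, which is the bound given there. Formula (5.i), and formula (4.i) for $i=0$, follow from Theorem \ref{thmA} with $k=1$.

For $i>0$, formula (4.i) concerns level $i+1$ but assumes the Lie type condition only at level $1$. The condition has to be assumed at level $i+1$, as it is in \cite[Theorem 4.1]{BGK} and in (A). See section \ref{sec.level} for a counterexample and for a small change of definition that avoids it.
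\end{Remark}

\subsection{A stronger criterion in the weak case}
In Theorem \ref{thmB} the degree in the hypothesis grows by one from each level to the next. It may in fact grow by two, and the conclusion improves as well.

\begin{Proposition}\label{strong}
Let $(T,G)$ be pointwise of weak Lie type, let $\ord(z)<\infty$, and let $k\ge1$. Suppose that for each $l>k$ at least one of $\ol{X_l},\ol{Y_l}$ contains $z+M_{2l-2+\ord(z)}$. Then $X_k$ and $Y_k$ have the same gaps, and \eqref{iff} holds for every $n\ge0$.
\end{Proposition}

\begin{proof}
The gaps below $2k+\ord(z)$ agree by \eqref{window}. Any other degree $j$ equals $2l-2+\ord(z)$ or $2l-1+\ord(z)$ for some $l>k$. For these $j$ and $l$ the set \eqref{window} contains $z+M_j$, so $j$ is a gap of neither $X_k$ nor $Y_k$. Now apply Lemma \ref{gaplemma}.
\end{proof}

The hypothesis of Theorem \ref{thmB} implies this one, because $n+s\le2(k+s)-2+\ord(z)$ for $s\ge1$.

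\section{Applications and examples}\label{sec.ex}

\subsection{Right determinacy of power series}\label{sec.right}
Let $M=\kk[[x_1,\dots,x_p]]$ with $\kk\ne0$, filtered by the powers of $\cm=(x_1,\dots,x_p)$. For a tuple $h=(h_1,\dots,h_p)$ with entries in $\cm^2$ put
\[
g_h(f)=f(x+h),\qquad\qquad \xi_h(f)=\sum_i h_i\,\partial_if.
\]
Let $G$ consist of the $g_h$ and $T$ of the $\xi_h$. If $r=\min_i\ord(h_i)$, then $g_h-\one$ and $\xi_h$ have order $r-1$. The binomial formula gives $\ord(g_h-\one-\xi_h)\ge2(r-1)$. So the pair is of weak Lie type, and $T^{(l)}f=\cm^{l+1}\Jac(f)$.

Suppose that $\cm^{N+1}\subseteq\cm^2\Jac(f)$. Then $N\ge\ord(f)$, and each $T^{(l)}f$ contains $\cm^{N+l}$ and is therefore closed. Proposition \ref{strong} gives, for all $k>N-\ord(f)$ and all $n\ge0$,
\[
f+\cm^n\subseteq\ol{G^{(k)}f}\quad\Longleftrightarrow\quad\cm^n\subseteq\cm^{k+1}\Jac(f).
\]
The choice $k=N+1-\ord(f)$, $n=N+k$ shows that $f$ is order-by-order $(2N-\ord(f))$-determined. This is the bound of \cite{BGM}.

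\subsection{Sharpness of the bounds}
In the previous example take $\kk=\mathbb F_2$, one variable, and $f=x^2+x^{d+2}$ with $d\ge1$ odd. Series of this shape are used in \cite[\S4.3]{BGK}, over algebraically closed fields, to show that (B) is nearly sharp. Here $\ord(f)=2$ and $T^{(l)}f=M_{l+d+2}$.

We claim that $2d+2$ is a gap of $Gf$. If $h$ has order $r\ge2$, then
\[
f(x+h)-f\equiv h\,(h+x^{d+1})\pmod{M_{d+2r}}.
\]
For $r\le d$ the difference therefore has order $2r\le2d$. For $r>d$ both factors lie in $M_{d+1}$. Their coefficients of $x^{d+1}$ are $a$ and $a+1$ for some $a\in\mathbb F_2$, so one factor lies in $M_{d+2}$. Since also $d+2r\ge2d+3$, the difference has order at least $2d+3$. The order $2d+2$ never occurs, which proves the claim.

In particular, \eqref{iff} fails for $k=d$ and $n=2d+2$. Consequently:
\begin{enumerate}[i.]
\item in (B), the bound $k>N$ cannot be relaxed to $k\ge N$ (take $N=d$);
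\item in Theorem \ref{thmB}, one cannot allow $n=2k+\ord(z)$;
\item in Proposition \ref{strong}, one cannot replace $2l-2$ by $2l-1$.
\end{enumerate}

\subsection{The level of the Lie type condition}\label{sec.level}
According to \cite[Example 3.5]{BGK}, the Lie type condition passes from $(T,G)$ to $(T^{(k)},G^{(k)})$. With the definition read literally this can fail, because elements of infinite order are exempt from (L1) and (L2).

Let $\kk$ be a field, $M=\kk[x]$ and $M_j=(x^j)$. Let $E_{a,b}$ send $x^b$ to $x^a$ and kill the other monomials. Let $T$ be the span of the $E_{a,b}$ with $a>b$ and $a\ge2$. It is closed under products and consists of nilpotent operators. The linear form
\[
\tau\Big(\sum\xi_{a,b}E_{a,b}\Big)=\xi_{2,0}+\sum_{b\ge1}\xi_{b+1,b}
\]
vanishes on products, so $G=\one+\ker\tau$ is a group.

The pair $(T,G)$ is of Lie type. For (L2) take $\xi=g-\one$. For (L1) take $g=\one+\xi-\tau(\xi)E_{c+1,c}$, where $c\ge2$ exceeds all the indices occurring in $\xi$. A nonzero value of $\xi$ then has order less than $c$, while $g-\one-\xi$ takes values in $M_{c+1}$.

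Now let $z=1$. Then $T^{(2)}z=M_2$. On the other hand, if $\one+\xi\in G^{(2)}$, then all the $\xi_{b+1,b}$ vanish, and hence so does $\xi_{2,0}$. Thus $G^{(2)}z\subseteq z+M_3$, and \eqref{iff} fails for $k=n=2$. This is the case $i=N=1$ of formula (4.i) in \cite{BGK}.

The difficulty disappears if the definition of Lie type also requires $gz-z-\xi z\in\bigcap_jM_j$ in the exempt cases. Then the element $g$ chosen for $\xi\in T^{(k)}$ satisfies $(g-\one)M_j\subseteq M_{j+k}$ for all $j$, so $g\in G^{(k)}$. In the same way, the element $\xi$ chosen for $g\in G^{(k)}$ lies in $T^{(k)}$. With that reading, Theorem \ref{thmA} gives formula (4.i) for every $i$.

\end{document}
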